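# Time-Optimal Projective Measurement by Direct and Reversed Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract**

The shortest mean evolution time needed to project a state on the eigenspaces of an unknown Hamiltonian with level spacing at least $\Delta$ is determined. For large systems, no protocol with ancillas, coherent control or feedback is faster than adding the results of direct and time-reversed evolutions with suitable weights. Exact projection takes the time $2.31554\ldots/\Delta$. Without time reversal, reducing the coherences by $e^{-L}$ takes $[2L/\pi+2|z_1|(L/\pi)^{1/3}+o(L^{1/3})]/\Delta$, where $z_1$ is the first zero of the Airy function. Projection on all four Bell states is described for dipolar-coupled spins with an unknown coupling constant.

A projective measurement of $H=\sum_E E P_E$, averaged over its outcomes, replaces a density matrix $\rho$ by $\sum_E P_E\rho P_E$. When $H$ is known, strong control can do this arbitrarily fast. When $H$ is accessible only through the evolution it generates, the measurement needs a time of the order of the inverse energy resolution [1], and it can be performed by phase estimation [2]. These results do not fix the minimal time, and they do not tell whether quantum control is needed to reach it.

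Lee and Khitrin [3] demonstrated a projection that uses no ancilla. They built an average Hamiltonian with Bell eigenstates for a pair of nuclear spins and added the results of two evolutions, with times $\pm\pi/2\omega_0$. This multiplies a coherence of frequency $\omega$ by $\cos(\pi\omega/2\omega_0)$. It therefore separates two levels with a known splitting $\omega_0$. For more levels they suggested an array of evolution times.

Such arrays have since been studied as phase randomization. Boixo, Knill and Somma [4] showed that exact projection is possible with a mean time of order $1/\Delta$, and that a random evolution time cannot have a mean below $1/\Delta$. The distribution was optimized numerically in [5], a closed form with the mean $2.32132/\Delta$ was given in [6], and the optimization was reduced to a matrix eigenvalue problem in [7]. For positive times and a residual coherence $e^{-L}$, the mean is at least $2L/\pi\Delta$ [4]. Chen and Wong [8] recently reached this bound up to $O(L^{2/3})/\Delta$. All these constants refer only to classical averaging over the evolution time. In this Letter, we prove that the best classical average is optimal among all quantum protocols, including the constant factor. We identify the constant for exact projection, and we find the exact second term for positive times.

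We set $\hbar=1$. Adding evolutions with a probability distribution $\mu$ of times gives

$$\rho\to\int e^{-iHt}\rho\, e^{iHt}\,d\mu(t),\qquad P_E\rho P_{E'}\to\varphi(E-E')\,P_E\rho P_{E'},\qquad \varphi(\omega)=\int e^{-i\omega t}d\mu(t).\tag{1}$$

The least mean time that reduces all coherences with $|\omega|\ge\Delta$ by a factor $\varepsilon$ is $K(\varepsilon)/\Delta$, where

$$K(\varepsilon)=\inf\Big\{\int|t|\,d\mu:\ |\varphi(\omega)|\le\varepsilon\ \text{ for all } |\omega|\ge1\Big\}.\tag{2}$$

Let $K_+(\varepsilon)$ be the same infimum for distributions on $t\ge0$. Both functions are nonincreasing.

A general protocol is defined as follows. The Hamiltonian acts on $\mathbb C^d$. It is known only that $\|H\|\le W$ and that its distinct eigenvalues differ by at least $\Delta$. The system is joined to an arbitrary ancilla in a fixed state. Joint unitaries $U_j$, which cost nothing and do not depend on $H$, alternate with evolutions $\exp(-iH\otimes\tau_j)$. Here $\tau_j$ is any self-adjoint operator on the ancilla, so the duration and direction of each evolution may be controlled coherently. A protocol without time reversal has $\tau_j\ge0$.

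Random choices, measurements and feedback are included by storing their records in the ancilla. The sequence may be infinite if the state converges, as it does for a procedure that stops with probability one. If $\psi_j$ is the state just before evolution $j$, the mean time is

$$T=\sup_{H,\ \text{input}}\ \sum_j\big\langle\psi_j\big|\,|\tau_j|\,\big|\psi_j\big\rangle .\tag{3}$$

For classical durations this is the expected total evolution time. For coherent ones it is the analogue of the Las Vegas cost of [9].

Discarding the ancilla gives a channel $\Lambda_H$. We require only that

$$\langle u|\Lambda_H(|u\rangle\langle u|)|u\rangle\ge1-\delta,\qquad \big|\langle u|\Lambda_H(|u\rangle\langle v|)|v\rangle\big|\le\varepsilon\tag{4}$$

whenever $u$ is a unit eigenvector of a nondegenerate level and $v$ is a unit eigenvector of another level. We take $\delta\ge0$ and $0\le\varepsilon<1-\delta$. An exact projection has $\varepsilon=\delta=0$. Let $T_{\min}(d,W)$ be the infimum of $T$ over the protocols that satisfy Eq. (4).

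The main result is that

$$T_{\min}(d,W)\le\frac{1-\delta}{\Delta}\,K\Big(\frac{\varepsilon}{1-\delta}\Big)\ \text{ for all } d,W,\qquad \lim_{d,\,W\to\infty}T_{\min}(d,W)=\frac{1-\delta}{\Delta}\,K\Big(\frac{\varepsilon}{1-\delta}\Big).\tag{5}$$

Without time reversal, Eq. (5) holds with $K_+$ in place of $K$. It also holds if Eq. (4) is imposed only when $u$ is the ground state. We will further show that

$$K(0)=2\lambda_1=2.31554\ldots,\tag{6}$$

$$K_+(e^{-L})=\frac{2L}{\pi}+2|z_1|\Big(\frac L\pi\Big)^{1/3}+o(L^{1/3}),\qquad L\to\infty .\tag{7}$$

Here $\lambda_1$ is the lowest eigenvalue of $(-d^2/dx^2)^{1/2}$ on $(-1,1)$ with zero exterior condition, and $z_1=-2.33810\ldots$ is the largest zero of $\mathrm{Ai}$.

The inequality in Eq. (5) is simple. With probability $1-\delta$, apply Eq. (1) with the error $\varepsilon/(1-\delta)$. Otherwise, reset the system to a fixed state, which takes no time and sends $|u\rangle\langle v|$ to zero.

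For the converse, we extract a classical distribution of times from an arbitrary protocol, in three steps. The first is a form of the hybrid argument [10]. The third uses the Fourier description familiar from optimal phase estimation [11]. A related Fourier method was applied to time reversal in Hamiltonian testing [12]. Take $d\ge3$, $W>\Delta$, and put

$$\eta^2=\frac{2WT}{\sqrt{d-1}},\qquad \beta=\frac1{\sqrt{d+1}},\qquad\gamma=\eta+\beta .$$

For a unit vector $u$ and $E\in I=[-W,-\Delta]$, run the protocol with $H=EP_u$, where $P_u=|u\rangle\langle u|$, on the input $u$. Denote the intermediate states by $\psi_j(E,u)$ and the final state by $\psi(E,u)$. The ancilla vector

$$a(E,u)=(\langle u|\otimes\mathbf 1)\,\psi(E,u)$$

satisfies $1-\delta\le\|a\|^2\le1$ by Eq. (4). Below, $\mathbb E$ is an average, and random unit vectors are distributed uniformly.

The first step shows that a second level, in a random direction, is hardly noticed. Let $v\perp u$, $E'\in I$ and $|E-E'|\ge\Delta$. The Hamiltonian $H'=EP_u+E'P_v$ is admissible. Let $\psi_j'$ and $\psi'$ be the states it produces from the input $u$. Since $H$ and $H'$ commute, evolution $j$ changes the overlap of the two runs by $\langle\psi_j|P_v\otimes(e^{-iE'\tau_j}-1)|\psi_j'\rangle$. The unitaries $U_j$ do not change it. From $|e^{ix}-1|\le|x|$ and the Cauchy–Schwarz inequality,

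$$\|\psi-\psi'\|^2\le2W\sqrt T\,\Big(\sum_j\big\langle\psi_j\big|P_v\otimes|\tau_j|\big|\psi_j\big\rangle\Big)^{1/2}.$$

The states $\psi_j$ do not depend on $v$, and the average of $P_v$ is $(\mathbf 1-P_u)/(d-1)$. Hence $\mathbb E\|\psi-\psi'\|^2\le\eta^2$. The same estimate holds with $(E,u)$ and $(E',v)$ exchanged.

Let $a'_u$ and $a'_v$ be the ancilla vectors defined as above for the Hamiltonian $H'$ and the inputs $u$ and $v$. Their overlap $\langle a_v'|a_u'\rangle$ equals $\langle u|\Lambda_{H'}(|u\rangle\langle v|)|v\rangle$. One of $u,v$ is the ground state of $H'$, so its modulus is at most $\varepsilon$. Averaging over orthonormal pairs gives

$$\big|\mathbb E\,\langle a(E',v)|a(E,u)\rangle\big|\le\varepsilon+2\eta .\tag{8}$$

The second step shows that $a(E,u)$ hardly depends on $u$. Regard $\psi_j(E,\cdot)$ as a square-integrable vector function on the unit sphere. On this function space, let $P$ be multiplication by $P_u$. Let $\Pi$ be the orthogonal projector on the linear functions $u\mapsto Xu$. It commutes with all $U_j$ and $\tau_j$, and the initial function is linear.

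For a $d\times d$ matrix, $\mathbb E|\langle u|X|u\rangle|^2=(|\mathrm{tr}X|^2+\mathrm{tr}X^\dagger X)/[d(d+1)]$. Applying this to the traceless part of each ancilla component of $X$, we obtain

$$\mathbb E\,\big\|\langle u|X|u\rangle-d^{-1}\mathrm{tr}X\big\|^2\le\beta^2\,\mathbb E\|Xu\|^2 ,\tag{9}$$

where the trace is over the system. Thus $P$ maps a linear function of unit norm to within $\beta$ of the linear function $u\mapsto u\otimes d^{-1}\mathrm{tr}X$. It follows that $\|[P,\Pi]\|=\|(1-\Pi)P\Pi\|\le\beta$.

At the spectral value $s$ of $\tau_j$, the evolution is $1+(e^{-iEs}-1)P$. Its commutator with $\Pi$ has norm at most $\beta W|s|$. Evolution $j$ therefore changes the expectation of $\Pi$ by at most $\beta W\,\mathbb E\langle|\tau_j|\rangle$. Summing over $j$ gives $\|(1-\Pi)\psi\|^2\le\beta WT\le\eta^2$.

By this bound and Eq. (9), $a(E,\cdot)$ lies within the root-mean-square distance $\gamma$ of a constant. The closest constant is its mean $b(E)=\mathbb E\,a(E,u)$. Together with Eq. (8), this yields

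$$1-\delta-\gamma^2\le\|b(E)\|^2\le1,\qquad|\langle b(E')|b(E)\rangle|\le\varepsilon+4\gamma\quad\text{for }|E-E'|\ge\Delta .\tag{10}$$

The third step introduces a clock. Let $g$ be a fixed smooth real function with compact support, shifted and scaled to the interval $I$, with $\int g^2dE=1$. Put

$$\Psi_j(t,u)=\frac1{\sqrt{2\pi}}\int e^{iEt}g(E)\,\psi_j(E,u)\,dE .$$

Then $\mathbb E\|\Psi_j(t,u)\|^2$ is a probability density in $t$. Initially it is determined by $g$ alone, and its mean of $|t|$ is $r=C/(W-\Delta)$, with an absolute constant $C$. The unitaries $U_j$ act at each $t$ separately and preserve this density. Evolution $j$ translates by $s$ the component on which $P\otimes\tau_j$ has the value $s$. It therefore increases the mean of $|t|$ by at most the average of $\langle|\tau_j|\rangle$ over $E$ and $u$. If $\tau_j\ge0$, it does not increase the mean of $t_-=\max(-t,0)$.

For the final state $\Psi$, define

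$$q(t)=\Big\|\frac1{\sqrt{2\pi}}\int e^{iEt}g(E)\,b(E)\,dE\Big\|^2=\big\|\mathbb E\,\langle u|\Psi(t,u)\rangle\big\|^2\le\mathbb E\|\Psi(t,u)\|^2 .$$

The Fourier transform of $q$ is $\int g(E)g(E+\omega)\langle b(E)|b(E+\omega)\rangle\,dE$. By Eq. (10),

$$1-\delta-\gamma^2\le\int q\,dt\le1,\qquad\int|t|\,q\,dt\le T+r,\qquad\Big|\int e^{-i\omega t}q\,dt\Big|\le\varepsilon+4\gamma\quad(|\omega|\ge\Delta).\tag{11}$$

Without time reversal we also have $\int t_-q\,dt\le r$. For infinite protocols, all these estimates pass to the limit by dominated convergence and Fatou's lemma.

Now take a sequence of protocols with $d,W\to\infty$ and $T\to T_*<\infty$. A protocol remains valid when $W$ is decreased, so we may assume $W\le\Delta d^{1/4}$. Then $\gamma\to0$ and $r\to0$. The measures $q\,dt$ have bounded first moments, so a subsequence converges weakly to a measure of mass $m\in[1-\delta,1]$.

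This limit has a first absolute moment of at most $T_*$, and its Fourier transform is bounded by $\varepsilon$ for $|\omega|\ge\Delta$. Without time reversal it is supported on $t\ge0$. Normalizing it, we find

$$\Delta T_*\ge mK(\varepsilon/m)\ge(1-\delta)K\big(\varepsilon/(1-\delta)\big),$$

and likewise for $K_+$. This proves Eq. (5).

To evaluate $K$ and $K_+$, we choose units in which $\Delta=2$, so that they equal twice the least mean time. By the Boas–Kac theorem [13], the distributions with $\varphi(\omega)=0$ for $|\omega|\ge2$ are exactly those with a density

$$p(t)=\frac1{2\pi}\Big|\int_{-1}^1\chi(x)\,e^{-ixt}dx\Big|^2,\qquad\int_{-1}^1|\chi|^2dx=1.\tag{12}$$

The mean $\int|t|p\,dt$ is the quadratic form of $(-d^2/dx^2)^{1/2}$ on $\chi$. Its lowest eigenvalue is simple, has an even eigenfunction, and equals $\lambda_1=1.1577738\ldots$ [14]. This gives Eq. (6), and identifies the value approached by the optimizations in [5–7].

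The optimal density is unique and even, so direct and reversed evolutions enter with equal weights. It needs no knowledge of $d$ or $W$, and Eq. (1) with this density is the exact projection also for degenerate levels. A close substitute is obtained from $\chi(\cos\theta)\propto\sin\theta-\frac1{11}\sin3\theta$. In ordinary units,

$$p(t)\propto\frac{\big[J_1(\Delta t/2)+\tfrac3{11}J_3(\Delta t/2)\big]^2}{t^2},\qquad\Delta\int|t|\,p\,dt=\frac{\pi\,(1+\frac3{121})}{\frac43+\frac8{165}+\frac{36}{4235}}=\frac{1085\pi}{1472}=2.31564\ldots\tag{13}$$

The numerator follows from $\int_0^\infty J_mJ_n\,ds/s=\delta_{mn}/2n$ for odd $m,n$, and the denominator is the squared norm of the trial function.

The upper bound in Eq. (7) is obtained from an exact distribution (12) that puts a very small weight $w$ on $t<0$. The reversed evolutions are then omitted. Substitute $x=\tanh y$ and $\chi=G(y)\cosh y$, which preserves the norm, and write $G(y)=(2\pi)^{-1/2}\int h(\xi)e^{i\xi y}d\xi$. Then

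$$w=\int\frac{|h(\xi)|^2}{1+e^{\pi\xi}}\,d\xi,\qquad\langle t\rangle=\int\cosh^2y\ \mathrm{Im}(\bar GG')\,dy .\tag{14}$$

The second formula is the expectation of $-i\,d/dx$. The first is the known diagonalization of the finite Hilbert transform [15]. Indeed, integrating Eq. (12) over $t<0$ gives

$$w=\frac12+\frac i{2\pi}\,\mathrm{p.v.}\!\iint\frac{\chi(x)\bar\chi(x')}{x-x'}\,dx\,dx'=\frac12+\frac i{2\pi}\,\mathrm{p.v.}\!\iint\frac{G(y)\bar G(y')}{\sinh(y-y')}\,dy\,dy',$$

and $\mathrm{p.v.}\int e^{i\xi y}dy/\sinh y=i\pi\tanh(\pi\xi/2)$.

Fix a real normalized function $h_0\in C_c^\infty(0,\infty)$, and let $G_0$ be related to it as $G$ is to $h$. With $k=(L+6)/\pi$ and $\ell=k^{1/3}$, choose

$$G(y)=N\sqrt\ell\;G_0(\ell y)\,e^{iky-y^2}.\tag{15}$$

The normalizing factor $N$ tends to one as $L\to\infty$. The function $h/N$ is the convolution of a normalized function supported on $\xi>k$ with a centered Gaussian density of variance 2. By Minkowski's inequality,

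$$w\le\|e^{-\pi\xi/2}h\|^2\le N^2e^{\pi^2/2-\pi k}\le\tfrac12e^{-L}$$

for large $L$. Writing $\cosh^2=1+\sinh^2$ in the term of Eq. (14) proportional to $k$, we get

$$\langle t\rangle=k+N^2\ell\int e^{-2s^2/\ell^2}\Big[\ell^2\sinh^2\frac s\ell\,|G_0(s)|^2+\cosh^2\frac s\ell\ \mathrm{Im}(\bar G_0G_0')(s)\Big]ds .$$

By dominated convergence, the integral tends to $\int_0^\infty(h_0'^2+\xi h_0^2)\,d\xi$. The infimum of this expression over $h_0$ is $|z_1|$, the lowest Dirichlet eigenvalue of $-d^2/d\xi^2+\xi$ on the half-line.

Now condition the distribution on $t\ge0$. This leaves $|\varphi(\omega)|\le w/(1-w)\le e^{-L}$ for $|\omega|\ge2$. Since $\langle t^2\rangle=\int\cosh^2y\,|(G\cosh y)'|^2dy=O(k^2)$, the mean changes by $O(k\sqrt w)=o(1)$. This proves the upper bound in Eq. (7).

The lower bound rests on the following inequality. *If a real random variable $Z$ satisfies*

$$|\mathbb E\,e^{sZ}|\le|e^{s^3/12}|\quad\text{for all }\ \mathrm{Re}\,s>0,\tag{16}$$

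*then $\mathbb EZ\le z_1$.*

We first use it. Let $t\ge0$ have $|\varphi(\omega)|\le e^{-L}$ for $|\omega|\ge2$, and now put $k=L/\pi$. The function $e^{2k\arctan(\nu/2)}\,\mathbb E\,e^{-\nu t}$ is analytic and bounded for $\mathrm{Re}\,\nu>0$. On the line $\nu=i\omega$, the real part of the arctangent is $0$ for $|\omega|<2$ and $\pi/2$ for $|\omega|>2$. The boundary modulus is thus at most one, and by the Phragmén–Lindelöf principle so is the modulus inside. The limit $\nu\to0$ recovers the bound of [4].

We instead take $\nu=sk^{-1/3}$ and $Z_L=(k-t)/k^{1/3}$. For each fixed $s$ with $\mathrm{Re}\,s>0$,

$$|\mathbb E\,e^{sZ_L}|\le\big|\exp\big(s^3/12+O(k^{-2/3})\big)\big| .$$

Suppose that $\mathbb EZ_L\ge z_1+c$ for some $c>0$ along a sequence $L\to\infty$. The positive exponential moments of $Z_L$ are bounded, so $\mathbb E|Z_L|$ is bounded too. A subsequence then converges in distribution to some $Z$. The variables $e^{sZ_L}$ and $\max(Z_L,0)$ are uniformly integrable. Hence $Z$ satisfies Eq. (16), and Fatou's lemma for the negative part gives $\mathbb EZ\ge z_1+c$. This is a contradiction. Therefore $\langle t\rangle\ge k+|z_1|k^{1/3}-o(k^{1/3})$, which is the lower bound in Eq. (7).

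It remains to prove the inequality. The argument is a Gaussian quadrature with nodes at the zeros $z_1>z_2>\cdots$ of $\mathrm{Ai}$. We may assume that $\mathbb EZ$ is finite. Let $\Gamma$ be an independent gamma variable of shape 6 and scale $\sigma>0$. The density of $Z-\Gamma$ is

$$f(z)=\frac1{2\pi i}\int_{\mathrm{Re}\,s=c}\frac{\mathbb E\,e^{sZ}}{(1+\sigma s)^6}\,e^{-sz}\,ds,\qquad c>0 .$$

By Eq. (16), the integrand has Gaussian decay on each such line. So $f$ extends to an entire function, and the formula holds for all complex $z$ and all $c>0$.

For $\mathrm{Im}\,z>0$, put $\zeta=\frac23z^{3/2}$ and use the line $s=2\sqrt z+iy$. On it,

$$s^3/12-sz=-2\zeta-y^2\sqrt z/2-iy^3/12 .$$

Since $\mathrm{Re}\sqrt z>0$, we obtain

$$|f(z)|\le C_\sigma\,(1+\mathrm{Re}\sqrt z)^{-5}\,|e^{-2\zeta}| .\tag{17}$$

This decay is matched by the growth of

$$M(z)=\frac{\mathrm{Bi}(z)}{\mathrm{Ai}(z)}-i=2e^{-i\pi/6}\,\frac{\mathrm{Ai}(ze^{-2\pi i/3})}{\mathrm{Ai}(z)},$$

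whose only poles are the $z_n$. We use the standard asymptotic formulas [16]. In the upper half-plane, the numerator is $O(|z^{-1/4}e^{\zeta}|)$. The denominator equals $(2\sqrt\pi)^{-1}z^{-1/4}e^{-\zeta}$ times $1+o(1)$ for $0\le\arg z\le2\pi/3$, and times $1+ie^{2\zeta}+o(1)$ for $2\pi/3\le\arg z\le\pi$.

Consider the semicircles $|\zeta|=\pi/4+n\pi$. In the second sector, $\theta=3\pi/2-\arg\zeta$ lies in $[0,\pi/2]$, and

$$ie^{2\zeta}=\exp\big[-2|\zeta|\sin\theta+2i|\zeta|(1-\cos\theta)\big].$$

Because $1-\cos\theta\le\sin\theta$, this number either has a nonnegative real part or has modulus below $e^{-\pi/2}$. So $1+ie^{2\zeta}$ stays away from zero. It follows that $M=O(|e^{2\zeta}|)$ on these semicircles, and also in the sector $\pi/3\le\arg z\le2\pi/3$. By Eq. (17), $fM$ is bounded on the semicircles and is $O(|z|^{-5/2})$ in that sector.

Put $F(z)=(z_1-z)f(z)(1+z^2/R^2)^{-2}$. Integrate $FM$ along the real axis, passing above the points $z_n$, and close the contour by one of the semicircles. The contribution of the semicircle vanishes as its radius grows. The only enclosed pole is $iR$. Integration over the circle $|z-iR|=R/2$ shows that its residue is $O(R^{-1/2})$.

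On the real axis, $F$ is real and $\mathrm{Im}\,M=-1$. The Wronskian of $\mathrm{Ai}$ and $\mathrm{Bi}$ is $1/\pi$, so the residue of $M$ at $z_n$ is $-1/[\pi\,\mathrm{Ai}'(z_n)^2]$. Taking imaginary parts, we find

$$\int_{-\infty}^\infty F(x)\,dx=\sum_n\frac{F(z_n)}{\mathrm{Ai}'(z_n)^2}+O(R^{-1/2}).\tag{18}$$

Every term of the sum is nonnegative, because $z_n\le z_1$ and $f\ge0$ on the real axis. As $R\to\infty$, the left side tends to $z_1-\mathbb EZ+6\sigma$. Letting $\sigma\to0$ gives $\mathbb EZ\le z_1$ and completes the proof of Eq. (7).

As an example, we return to the spin pair of [3], with ideal pulses and without chemical shifts. The dipolar Hamiltonian is $DH_{zz}$, where $H_{zz}=\sigma_{1z}\sigma_{2z}-\frac12(\sigma_{1x}\sigma_{2x}+\sigma_{1y}\sigma_{2y})$. Collective pulses turn it into $DH_{xx}$ or $DH_{yy}$, defined by permuting the axes. The three operators commute. Spending the fractions $n_x,n_y,n_z$ of the time with them therefore gives an average Hamiltonian with no higher-order corrections. Its eigenvalues on the Bell states $|\Phi_+\rangle,|\Phi_-\rangle,|\Psi_+\rangle,|\Psi_-\rangle$ are

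$$D(1-3n_y),\qquad D(1-3n_x),\qquad D(1-3n_z),\qquad0 .\tag{19}$$

The fractions $(\frac19,\frac29,\frac69)$ give the eigenvalues $\frac D3(1,2,-3,0)$, and the fractions $(\frac59,\frac49,0)$ reverse their signs.

No reversible choice has a spacing larger than $|D|/3$. Indeed, reversibility bounds all eigenvalues (19) by $|D|$ in modulus. The first three sum to zero, and two of them have the same sign, so the remaining one has a modulus of at least three spacings.

Suppose that only $|D|\ge D_0$ is known, as in a sample with a distribution of couplings. The optimal density with $\Delta=D_0/3$ then projects any state exactly on all four Bell states, for all such $D$ at once. Its mean time is $6\lambda_1/D_0\approx6.947/D_0$. As $D$ varies, the transition frequencies cover the whole range $|\omega|\ge\Delta$. By Eq. (6), no other average over a reversible Hamiltonian of the form (19) is faster.

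The lower bound in Eq. (5) does not apply to this small example with a known basis. The Bell basis can also be imposed by averaging over collective $\pi$ rotations [17,18], or read out with a circuit. Equation (5) concerns the general problem, in which the eigenstates are defined only by the Hamiltonian. We have not determined $T_{\min}$ at a fixed small $d$, and Eq. (7) is an asymptotic statement.

In conclusion, adding the results of direct and reversed evolutions is the fastest way to project on the eigenstates of an unknown Hamiltonian of a large system, even when arbitrary quantum control is available. Exact projection takes the mean time $2\lambda_1/\Delta$. Without time reversal, the required time grows without bound as the residual coherence decreases, and the first two terms of this growth are the same for classical averaging and for the best quantum protocol.
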